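# Universal dynamics in the Fisher–KPP equation structured by space and phenotype

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard reaction–diffusion model of a population that moves in space, mutates, and competes locally in space. Principal eigenvalues determine whether it survives and how fast it spreads. We prove that what a surviving population then does is arbitrary. Every dissipative finite-dimensional flow is, up to an arbitrarily small $C^r$ error, the long-time dynamics of *all* positive solutions for a suitable fitness function. For mutation coefficient $\varepsilon^2$, the fitness can be taken within $\varepsilon^2|\log\varepsilon|^3$ of a constant, which is sharp up to the logarithm. Moreover, a single smooth fitness produces all these flows, in all dimensions, as $\varepsilon\to0$.

## 1. Introduction

Let the phenotype space $Y$ and the habitat $Z$ each be a flat torus or a smooth bounded connected domain with Neumann conditions, of any positive dimension. For a smooth fitness $c$, consider

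$$\partial_t u=\varepsilon^2\Delta_y u+\Delta_z u+u\,\big(c(y,z)-\rho\big),\qquad \rho=Iu:=\int_Y u\,dy. \tag{1}$$

We work in $X=C(\overline Z;L^2(Y))$. A *population* is a solution with a nonnegative, nonzero initial datum. Since $\partial_t\rho\le\Delta_z\rho+\rho(\max c-\rho)$, populations exist for all time. They are positive for $t>0$.

### Previous results

Models of this type go back to Prévost and to Champagnat–Méléard [7]. Their long-time behaviour is the main motivation for Boutillon's study [4] of the principal eigenpair of $\varepsilon^2\Delta_y+\Delta_z+c$ as $\varepsilon\to0$.

For the local Fisher–KPP equation, a positive principal eigenvalue implies convergence to a unique steady state [2]. For (1), principal eigenvalues give the persistence criterion (Boutillon–Rossi [6]) and the spreading speed (Boutillon [5]). Steady states of a closely related model were constructed in [1]. Leman, Méléard and Mirrahimi [12] noted that the long-time behaviour of such models is unknown, for both discrete and continuous traits. Uniqueness and convergence results exist for spatially homogeneous fitness [3, 8, 10].

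Oscillations are known in other equations. Girardin [9] obtained them with a cyclic competition matrix, and Lou–Xin [13] found Hopf bifurcations in a different nonlocal model. In (1), all phenotypes compete identically. To my knowledge, neither a nonconvergent population nor two distinct positive steady states of (1) were previously known.

### New results

Let $\mathbb B\subset\mathbb R^k$ be the closed unit ball. A vector field $F$ on $\mathbb B$ is *inward* if $x\cdot F(x)<0$ on $\partial\mathbb B$.

**Definition.** Let $r\ge1$ be an integer and $\delta>0$. Equation (1) *realizes $F$ to accuracy $(r,\delta)$* if there are an inward field $G$ with $\|G-F\|_{C^r}<\delta$, a number $\omega>0$, and a $C^r$ embedding $\Sigma:\mathbb B\to X\setminus\{0\}$ with the properties below. An *orbit* means a solution of $\dot x=\omega G(x)$ in $\mathbb B$ on a half-line $[t_0,\infty)$.

- **(a)** For every orbit, $\Sigma(x(t))$ solves (1).
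- **(b)** For every population $u$, there is an orbit such that $\|u(t)-\Sigma(x(t))\|\to0$ exponentially.
- **(c)** For every orbit on $[0,\infty)$, there is a population with $\|u(t)-\Sigma(x(t))\|\le Ce^{-t/C}$, where $C$ does not depend on the orbit.
- **(d)** $\Sigma$ maps asymptotically stable compact invariant sets of $G$ to asymptotically stable sets of (1).

If $x$ lies on an orbit defined for all real times, then (c) shows that $\Sigma(x)$ is a limit of nonnegative functions. Thus the equilibria, periodic orbits and attractors of $G$ correspond to positive solutions.

**Theorem 1 (universality).** Let $F$ be any smooth inward field, in any dimension, and fix $r,\delta$.

1. For every $\varepsilon>0$, there is a smooth $c$ for which (1) realizes $F$ to accuracy $(r,\delta)$.
2. Given $q$, for all sufficiently small $\varepsilon$ one can take $\|c-1\|_{C^q}\le\varepsilon^2|\log\varepsilon|^3$.

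In both cases the realization persists under sufficiently small smooth perturbations of $c$, measured in the supremum norm.

**Theorem 2 (one fitness, all dynamics).** Every $C^\infty$ neighbourhood of the constant $1$ contains a function $c$ with the following property. For every $k$, every smooth inward field $F$ on the ball of $\mathbb R^k$, and every $r,\delta$, there are arbitrarily small $\varepsilon$ for which (1) realizes $F$ to accuracy $(r,\delta)$.

**Theorem 3 (sharpness).** There is $\delta_0>0$, depending only on the domains, such that if $\varepsilon\le1$ and $\|c-1\|_\infty\le\delta_0\varepsilon^2$, then all populations converge to one positive steady state.

Taking structurally stable examples for $F$ shows that each of the following occurs. They occur even when $Y$ and $Z$ are intervals, and for a single fitness at different values of $\varepsilon$.

- There are arbitrarily many stable positive steady states.
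- There is exactly one positive steady state, it is unstable, and every population not converging to it converges to one stable periodic orbit.
- An open set of populations converges to a chaotic hyperbolic attractor.

So in the regime of [4], the principal eigenvalue converges while the nonlinear dynamics can run through a dense set of all dissipative flows.

The variables $x$ record the shares of $k+1$ groups of phenotypes, and their range does not shrink with $\varepsilon$. The total density stays close to a constant, and the motion is slow. Theorem 2 concerns sequences of values of $\varepsilon$, not all small $\varepsilon$.

### Method

Realizing vector fields on invariant manifolds is an idea of Smale [15] and Poláčik [14], developed for reaction–diffusion systems by Vakulenko [16]. Here the nonlinearity is fixed, only the potential of a self-adjoint operator can be chosen, and the manifold must attract every positive solution.

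We build $k+1$ subpopulations. Each is uniform in space after integration over $y$, but has a hidden internal spatial pattern. Any mixture with shares $p_j$ is then almost stationary. Next we add a weak spatial wave to the fitness. Subpopulation $j$ scatters this wave to a new wavenumber, with strength proportional to $p_j$. After exactly $n$ scatterings, the wave resonates with the hidden pattern of a chosen subpopulation. This changes its growth rate by a prescribed monomial of degree $n$ in $p$.

## 2. The main proposition

Call a smooth function $c_0$ *flat-topped* if $m:=\max c_0>0$ and $c_0=m$ on $B\times Z$ for some open ball $B\subset Y$.

**Proposition 4.** Fix a flat-topped $c_0$, a smooth inward $F$, and $r,\delta,q,\varepsilon_*$. For all large $\Lambda$ and all $\varepsilon\in[1/\Lambda,\varepsilon_*]$, there is a flat-topped $c$ with
$$\|c-c_0\|_{C^q}\le\varepsilon^2(\log\Lambda)^3$$
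for which (1) realizes $F$ to accuracy $(r,\delta)$. The realization also holds for every smooth fitness sufficiently close to $c$ in the supremum norm.

*Proof of Theorem 1.* Take $c_0=1$. For part 1, take $\varepsilon_*=\varepsilon$ and $\Lambda$ large. For part 2, take $\varepsilon_*=1$ and $\Lambda=1/\varepsilon$. ∎

*Proof of Theorem 2.* List all triples $(F_i,r_i,\delta_i)$, where $F_i$ is an inward polynomial field with rational coefficients in any dimension and $\delta_i>0$ is rational. Repeat each triple infinitely often.

Start from $c_0=1$. Apply Proposition 4 successively, with $\varepsilon_i=1/\Lambda_i\to0$, to obtain flat-topped functions $c_i$. Let $t_i>0$ be the size of the perturbations allowed at step $i$. Given $q$ and $t_0>0$, we can take $\Lambda_i$ so large that
$$\|c_i-c_{i-1}\|_{C^{q+i}}<2^{-i}\min(t_0,\dots,t_{i-1}).$$
The limit $c$ is smooth and satisfies $\|c-1\|_{C^q}<t_0$. Also $\|c-c_i\|_\infty<t_i$, so it realizes the $i$-th triple at $\varepsilon_i$. The fields $F_i$ are $C^r$-dense among smooth inward fields, which completes the proof. ∎

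Sections 3–6 prove Proposition 4. Constants and asymptotic notation refer to $\Lambda\to\infty$, uniformly in $\varepsilon\in[1/\Lambda,\varepsilon_*]$. We write $O(\Lambda^{-\infty})$ for a quantity that is $O(\Lambda^{-N})$ for every $N$. A bar denotes the mean over $Z$, and $\mathcal F(u)$ is the right side of (1). Set
$$\Pi=\Big\{p\in\mathbb R^{k+1}:\sum_{j=0}^kp_j=1\Big\},\qquad \mathcal S=\{p\in\Pi:p_j\ge0\ \forall j\},\qquad D=\{p\in\Pi:|p|\le2\}.$$

## 3. Wells in phenotype space

Choose disjoint closed balls of radius $3R$ in $B$, with centres $y_0,\dots,y_k,y_*$. Take $R$ so small that the first Dirichlet eigenvalue $\mu_D$ of a ball of radius $R$ exceeds $1$.

Let $V_0:[0,\infty)\to[0,1]$ be smooth, vanish exactly on $[0,R]$, and equal $1$ on $[2R,\infty)$. Put $V=V_0(|y-y_j|)$ on $B(y_j,3R)$, $V=V_0(2|y-y_*|)$ on $B(y_*,3R)$, and $V=1$ elsewhere. Let $0\le W\le1$ be smooth, supported in $B(y_*,R/2)$, and equal to $1$ near $y_*$. The well at $y_*$ serves only to keep $c$ flat-topped. Define
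$$K=(\log\Lambda)^{5/2},\qquad \mathcal H=-\Delta_y+KV-W.$$

Let $(\mu,\psi)$ be the principal Dirichlet eigenpair of $-\Delta+KV_0(|y|)$ on $B(0,3R)$, with $\psi>0$ and $\|\psi\|_2=1$. Multiply $\psi$ by a nonnegative radial cutoff that equals $1$ for $|y|\le5R/2$ and is supported in $|y|\le11R/4$. Translate the product to $y_j$ and normalize it to have integral $m$. Call the result $\psi_j$. It is radial about $y_j$.

**Lemma 5.** As $\Lambda\to\infty$, we have $\mu\to\mu_D$. The function $\psi_j$ converges to a positive Dirichlet ground state of $B(y_j,R)$, in $L^2$ and smoothly on compact subsets of that ball. Moreover, for some $\gamma>0$,
$$\|(\mathcal H-\mu)\psi_j\|_2=O(\Lambda^{-\infty}),\qquad \langle(\mathcal H-\mu)b,b\rangle\ge\gamma\|b\|_2^2\quad\text{if }b\perp\psi_0,\dots,\psi_k. \tag{2}$$

*Proof.* We have $\mu\le\mu_D$. So $\psi$ is bounded in $H^1$ and $\int V_0\psi^2\to0$. Every limit lies in $H^1_0(B(0,R))$ and has Rayleigh quotient at most $\mu_D$. This identifies the limit, and interior regularity gives smooth convergence.

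Test the equation for $\psi$ against $e^{2\vartheta}\psi$, where $\vartheta=\frac12\sqrt K(|y|-2R)_+$. This gives $\|e^\vartheta\psi\|_{H^1}\le C$. Hence
$$\|\psi\|_{H^1(|y|>5R/2)}\le C\sqrt K e^{-R\sqrt K/4}=O(\Lambda^{-\infty}),$$
which proves the first part of (2).

Suppose the second part fails. By compactness, we obtain a unit vector $b\in H^1$, supported in $\{V=0\}$ and orthogonal to the $k+1$ limiting ground states, with $\int(|\nabla b|^2-Wb^2)\le\mu_D$. But this form is at least $\min(\mu_D',4\mu_D-1)>\mu_D$, where $\mu_D'$ is the second Dirichlet eigenvalue. This is a contradiction. ∎

We shall take
$$c=c_0+\varepsilon^2(\mu-KV+W)+f,\qquad \|f\|_\infty\le\Lambda^{-10}. \tag{3}$$

## 4. A manifold attracting every population

This section applies to every smooth $f$ as in (3). We first record the standard centre manifold argument (see [11, Chapter 6]) with the uniformity we need.

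**Lemma 6.** Given $k,\ell\ge1$, there are $\theta_0,C>0$ with the following property. Let $\mathcal A$ generate a strongly continuous semigroup on a Banach space, with $\|e^{t\mathcal A}\|\le e^{-t}$. Consider
$$\dot x=R_0(x,\nu),\qquad \dot\nu=\mathcal A\nu+R_1(x,\nu),\qquad x\in\mathbb R^k,\ \|\nu\|<1, \tag{4}$$
where $\|R_0\|_{C^{\ell+1}},\|R_1\|_{C^{\ell+1}}\le\theta\le\theta_0$. Then there is an invariant graph $\nu=\sigma(x)$ with $\|\sigma\|_{C^\ell}\le C\theta$ and
$$\mathcal A\sigma+R_1(x,\sigma)=D\sigma\,R_0(x,\sigma). \tag{5}$$
Every solution stays within $C\|\nu(0)-\sigma(x(0))\|e^{-t/4}$ of a solution on the graph, whose initial point depends continuously on the data.

*Proof.* Consider the maps $\sigma$ whose derivatives of orders $0,\dots,\ell$ are bounded by $1/2$ and whose $\ell$-th derivative is $1/2$-Lipschitz. They form a complete metric space in the supremum norm. Let $\varphi_t$ be the flow of $R_0(x,\sigma(x))$, and set
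$$(\mathcal T\sigma)(x)=\int_0^\infty e^{t\mathcal A}R_1\big(\varphi_{-t}x,\sigma(\varphi_{-t}x)\big)\,dt.$$
By Gronwall's inequality, $Ce^{C\theta|t|}$ bounds the derivatives of $\varphi_t$ of orders $1,\dots,\ell$, their Lipschitz constants, and the Lipschitz constant of $\sigma\mapsto\varphi_t$. For small $\theta$, the map $\mathcal T$ therefore preserves the class, is a contraction, and satisfies $\|\mathcal T\sigma\|_{C^\ell}\le C\theta$. Its fixed point has an invariant graph. Differentiating along an orbit gives (5).

The region $\|\nu\|<1$ is forward invariant. By (5), $\nu'=\nu-\sigma(x)$ solves $\dot\nu'=\mathcal A\nu'+O(\theta\|\nu'\|)$, so $\|\nu'(t)\|\le e^{-t/2}\|\nu'(0)\|$. It follows that
$$\tfrac{d}{dt}\varphi_{-t}(x(t))=O\big(e^{C\theta t-t/2}\|\nu'(0)\|\big).$$
Thus $\varphi_{-t}(x(t))$ converges, uniformly in the data. Its limit gives the required initial point. ∎

### Coordinates

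Let $P$ be the orthogonal projection in $L^2(Y)$ onto the span of the $\psi_j$, and let $Q=1-P$. Since $c_0=m$ on the supports of the $\psi_j$, Lemma 5 gives
$$\varepsilon^2\Delta_y+c-m=A+E,\qquad A=Q\big[\varepsilon^2(\mu-\mathcal H)+c_0-m\big]Q.$$
For each $z$, the operator $E$ has norm $O(\Lambda^{-10})$ on $L^2(Y)$, and $A\le-\gamma\Lambda^{-2}$ on the range of $Q$. The Trotter product formula then gives the following comparison, for bounded continuous $h(t,z)$ and $b=Qb$:
$$\partial_tb=(\Delta_z+A+h)b\quad\Longrightarrow\quad \|b(t)\|_{L^2(Y)}\le e^{-\gamma(t-s)/\Lambda^2}S(t,s)\|b(s)\|_{L^2(Y)}. \tag{6}$$
Here $S(t,s)$ is the propagator of $\Delta_z+h$, and the inequality is pointwise in $z$.

Write $u=\sum_ja_j(z)\psi_j+b$ with $b=Qu$, and set
$$\zeta=\sum_ja_j-1,\qquad x_j=\frac{\overline{a_j}}{1+\overline\zeta},\qquad d_j=a_j-x_j(1+\zeta),\qquad \nu=(\zeta,d,b).$$
Thus $x\in\Pi$, $\overline{d_j}=0$ and $\sum d_j=0$. We use supremum norms in $z$. For bounded $x$ and $\|\nu\|\le1/2$, this change of variables and its inverse have uniformly bounded derivatives.

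Put $h=m-\rho=-m\zeta-Ib$, and write $PEu=\sum e_j\psi_j$. With $r_j=hd_j+e_j-x_j\sum_le_l$, equation (1) becomes
$$\begin{aligned}
\dot x_j&=\overline{r_j}/(1+\overline\zeta), &
\partial_t\zeta&=(\Delta_z-m)\zeta-Ib+h\zeta+\textstyle\sum_je_j,\\
\partial_td_j&=\Delta_zd_j+r_j-\dot x_j(1+\zeta),\qquad &
\partial_tb&=(\Delta_z+A)b+hb+QEu.
\end{aligned}$$
This has the form (4), with
$$\mathcal A\nu=\big((\Delta_z-m)\zeta-Ib,\ \Delta_zd,\ (\Delta_z+A)b\big).$$
By (6) and the triangular structure, $\|e^{t\mathcal A}\|\le Ce^{-\gamma t/\Lambda^2}$ for large $\Lambda$.

The nonlinear terms not containing $E$ are independent of $x$ and vanish to second order at $\nu=0$. Multiply $E$ by a compactly supported cutoff in $x$ that equals $1$ for $|x|\le3$. The terms containing $E$ are then $O(\Lambda^{-10})$ with all derivatives.

Rescale by $t=\Lambda^3\hat t$ and $\nu=\Lambda^{-4}\hat\nu$, and use the uniformly equivalent norm $\sup_{s\ge0}e^s\|e^{s\Lambda^3\mathcal A}\hat\nu\|$. For any fixed $\ell$, Lemma 6 applies with $\theta=O(1/\Lambda)$. It gives a locally invariant manifold $\mathcal M$ of (1), parametrized by
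$$\Psi(x)=\sum_jx_j\psi_j+O(\Lambda^{-5})\quad\text{in }C^\ell(\{|x|<3\};X). \tag{7}$$

**Lemma 7.** Let $U$ be smooth and satisfy the boundary conditions, with $|x(U)|<3$ and $\|\nu(U)\|\le\Lambda^{-5}$. Then
$$\|U-\Psi(x(U))\|\le C\Lambda^2\|\mathcal F(U)\|.$$

*Proof.* Use the unscaled variables. At $U$, both $R_0$ and $\mathcal A\nu+R_1$ are $O(\|\mathcal F(U)\|)$. The Lipschitz constants of $R_0,R_1$ in $\nu$ are $O(\Lambda^{-4})$. Subtracting (5) gives
$$\|\mathcal A(\nu-\sigma)\|\le C\|\mathcal F(U)\|+C\Lambda^{-4}\|\nu-\sigma\|.$$
Now use $\|\mathcal A^{-1}\|\le C\Lambda^2$. ∎

**Lemma 8.** Every population is exponentially asymptotic to a solution on $\mathcal M$.

*Proof.* A population has $x\in\mathcal S$ for $t>0$. By Lemma 6, it is enough to show that eventually $\|\nu\|=O(\Lambda^{-7})$.

After a time shift, $|h|\le C$. Let $S(t,s)$ be the propagator of $\Delta_z+h$, and put $\phi(t)=S(t,0)1$ and $v=u/\phi$. Comparison with the heat kernel shows that the kernel of $S(t+1,t)$ lies between two positive constants. Hence $\max\phi\le C\min\phi$ for $t\ge1$.

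Regard (1) as a linear equation with this given $h$, and first omit $E$. Each coefficient of $Pv$ then evolves by the Markov operators $a\mapsto S(t,s)(\phi(s)a)/\phi(t)$. Their unit-time kernels are bounded below, so they contract oscillations at a uniform exponential rate. The part $Qv$ decays by (6).

Now restore $E$ by Duhamel's formula, and put $T=\Lambda^3$. For every $t\ge1$, we obtain constants $q_j\ge0$ such that
$$\Big\|v(t+s)-\sum_jq_j\psi_j\Big\|\le C\Lambda^{-7}\|v(t)\|\qquad(T\le s\le2T). \tag{8}$$

The function $e^{-\Lambda^{-10}t}\phi(t,z)\psi(y-y_0)$ is a subsolution of the linear equation on $B(y_0,3R)\times Z$. Therefore $\|v(t)\|\ge c_ue^{-\Lambda^{-10}t}$ for some $c_u>0$. In particular, some $t\ge1$ satisfies $\|v(t+T)\|\ge\frac12\|v(t)\|$.

For such a $t$, the error in (8) is $O(\Lambda^{-7}\sum q_j)$, and so $t+T$ has the same property. By induction, at all large times $u=\phi\,(\sum q_j\psi_j+O(\Lambda^{-7}\sum q_j))$, with $q_j$ depending only on time. Set $a=\sum a_j$. Pointwise in $z$, we obtain
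$$\Big\|u-a\sum_jx_j\psi_j\Big\|_{L^2(Y)}\le C\Lambda^{-7}a.$$
In particular, $a$ is comparable to $\rho$, and $\partial_ta=\Delta_za+a\,(m-ma+O(\Lambda^{-7}))$. Comparison with logistic ODEs shows that eventually $a=1+O(\Lambda^{-7})$. Hence $\|\nu\|=O(\Lambda^{-7})$. ∎

## 5. Prescribing the growth rates

### 5.1 The target

For $\lambda:D\to\mathbb R^{k+1}$, define the replicator field
$$\operatorname{Rep}[\lambda]_j(p)=p_j\big(\lambda_j(p)-p\cdot\lambda(p)\big).$$
Let $p_-=1/(2k+2)$ and $\mathcal S_-=\{p\in\Pi:p_j\ge p_-\ \forall j\}$. Identify $\mathbb B$, by a similarity, with a ball in the interior of $\mathcal S_-$ centred at the barycentre $p^*$.

Extend $F$ smoothly to a slightly larger ball, keeping $(p-p^*)\cdot F<0$ outside the interior of $\mathbb B$. Let $0\le\vartheta\le1$ be a cutoff supported in the larger ball and equal to $1$ on $\mathbb B$. Set
$$\lambda_j=\vartheta F_j/p_j-(1-\vartheta)p_j.$$
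Since $\sum F_j=0$, we have $\operatorname{Rep}[\lambda]=F$ on $\mathbb B$. Moreover,
$$\lambda_j-p\cdot\lambda>0\quad\text{for }p\in D\text{ with }p_j\le p_-, \tag{9}$$
$$(p-p^*)\cdot\operatorname{Rep}[\lambda]<0\quad\text{on }\mathcal S_-\setminus\operatorname{int}\mathbb B. \tag{10}$$
Indeed, the left side of (9) is $|p|^2-p_j$, and $|p|^2\ge1/(k+1)$. For (10), use
$$(p-p^*)\cdot\operatorname{Rep}[-p]=\Big(\sum p_j^2\Big)^2-\sum p_j^3,$$
which is negative on $\mathcal S_-\setminus\{p^*\}$ by Cauchy–Schwarz. Both conditions persist under small perturbations of $\lambda$.

Approximate $\lambda$ in $C^r(D)$ by polynomials. Since $\sum p_j=1$, we may take them homogeneous of one degree $n\ge1$.

To each monomial occurring in each component, assign its own set $J$ of $n+1$ *labels*, one of which, $\alpha_J$, is distinguished. Assign a well $j(\alpha)$ to each label so that this monomial occurs in component $j(\alpha_J)$ and equals
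$$b_J\prod_{\beta\in J\setminus\{\alpha_J\}}p_{j(\beta)}.$$

For each label, choose a nonzero $\theta_\alpha\in C_c^\infty(B(y_{j(\alpha)},R))$ that is odd about $y_{j(\alpha)}$. Take the supports to be pairwise disjoint. By Lemma 5, the following limits exist and are positive:
$$\tau_\alpha=\lim\int\psi_{j(\alpha)}\theta_\alpha^2,\qquad \tau'_\alpha=\lim\frac{\int\psi_{j(\alpha)}^2\theta_\alpha^2}{\int\psi_{j(\alpha)}^2}.$$
Also fix a nonzero smooth $\chi\ge0$ supported in a small ball of $Z$.

We next choose rationally independent wavenumbers $\kappa_\alpha>0$. Define
$$\mathsf k(\xi,\kappa)=\frac{2\kappa^3}{\xi(\xi-\kappa)^2(\xi-2\kappa)^2}.$$
For $\alpha\in J$, put
$$C_\alpha=(-1)^n\,\overline{\chi^{2n+3}}\;\tau'_\alpha\sum_{(\beta_1,\dots,\beta_n)}\ \prod_{l=1}^n\tau_{\beta_l}\,\mathsf k\big(2\kappa_\alpha+2\kappa_{\beta_1}+\dots+2\kappa_{\beta_l},\ \kappa_{\beta_l}\big), \tag{11}$$
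where the sum runs over the orderings of $J\setminus\{\alpha\}$. All terms of the sum are positive.

Let $\kappa_{\alpha_J}\to0$ with the other wavenumbers fixed. Then $|C_{\alpha_J}|\to\infty$, because the factor with $l=1$ has $4\kappa_{\alpha_J}^2$ in its denominator. For every other $\alpha\in J$ we have $C_\alpha\to0$, because one numerator is $2\kappa_{\alpha_J}^3$ and the denominators stay bounded below.

Set $g_J=b_J/C_{\alpha_J}$ and
$$\lambda_j^*(p)=\sum_Jg_J\sum_{\substack{\alpha\in J\\ j(\alpha)=j}}C_\alpha\prod_{\beta\in J\setminus\{\alpha\}}p_{j(\beta)}. \tag{12}$$
Multiplying each $\kappa_{\alpha_J}$ by a small rational makes $\lambda^*$ as close as we wish to the chosen polynomials. We fix all these data so that $\lambda^*$ satisfies (9) and (10), and so that $\operatorname{Rep}[\lambda^*]$ is within $\delta/2$ of $F$ in the original $C^r(\mathbb B)$ norm.

### 5.2 The fitness

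Set
$$\eta=\Lambda^{-(4n+q+13)},\qquad w=\eta^{2n+3},\qquad \omega=w\eta^{2n+2}\Lambda^{-2n}.$$
With $z_1$ the first coordinate near $\operatorname{supp}\chi$, define
$$s_\alpha=2\chi\cos(\Lambda\kappa_\alpha z_1),\qquad \Theta=1+\eta\sum_\alpha\theta_\alpha(y)s_\alpha(z),\qquad \Phi_j=\psi_j\Theta,\qquad u_p=\sum_jp_j\Phi_j.$$
Since the $\theta_\alpha$ are odd and have disjoint supports,
$$I\Phi_j=m,\qquad I(\Phi_j^2)=\int\psi_j^2+\eta^2\sum_{j(\alpha)=j}s_\alpha^2\int\psi_j^2\theta_\alpha^2. \tag{13}$$

On $B(y_j,R)\times Z$, put $f_1=-\Phi_j^{-1}(\varepsilon^2\Delta_y+\Delta_z+\varepsilon^2\mu)\Phi_j$. Put $f_1=0$ elsewhere. This function vanishes off the supports of the $\theta_\alpha$. It is smooth, and $\|f_1\|_{C^q}\le C\eta\Lambda^{q+2}$. By (2), the symmetric operator
$$L=\Delta_z+\varepsilon^2(\mu-\mathcal H)+c_0-m+f_1$$
satisfies
$$\|L\Phi_j\|=O(\Lambda^{-\infty}). \tag{14}$$

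Let $\chi_Y$ be a fixed cutoff supported in $\bigcup_{j=0}^kB(y_j,3R)$ and equal to $1$ on the supports of the $\psi_j$. In (3), take
$$f=f_1+w\chi_Y(y)g(z)+f_2,\qquad g=\chi\sum_Jg_J\cos(\Lambda\xi_Jz_1),\qquad \xi_J=2\sum_{\alpha\in J}\kappa_\alpha.$$
Here $f_2$ is an arbitrary smooth function with $\|f_2\|_\infty\le w^2$. It accounts for the perturbations in Proposition 4. The bound in (3) holds, and
$$\mathcal F(u)=Lu+u\,(m+w\chi_Yg+f_2-Iu).$$

For $f_2=0$, we have $\|f\|_{C^q}\le\Lambda^{-10}\le\varepsilon^2$. This gives $\|c-c_0\|_{C^q}\le C\varepsilon^2K\le\varepsilon^2(\log\Lambda)^3$. Also $f$ and $W$ have disjoint supports, so $c$ attains its maximum $m+\varepsilon^2(\mu+1)$ for all $y$ near $y_*$ and all $z$. Thus $c$ is flat-topped.

### 5.3 The scattering computation

**Lemma 9.** For $p\in D$, there are real smooth functions $\Xi_p(y,z)$ and $H_p(z)$, vanishing for $z\notin\operatorname{supp}\chi$, with the following properties. They are polynomials in $p$ of degree at most $2n$, with uniformly bounded coefficients. The function $U_p=u_p(1+w\Xi_p)$ satisfies
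$$\mathcal F(U_p)=O(w\eta^{2n+1}),\qquad m+wg-IU_p=wH_p+O(w\eta^{2n+1}). \tag{15}$$
Furthermore, $\overline{H_p}=O(\Lambda^{-\infty})$, and for $\alpha\in J$,
$$\tau'_\alpha\,\overline{s_\alpha^2H_p}=\eta^{2n}\Lambda^{-2n}\Big(g_JC_\alpha\prod_{\beta\in J\setminus\{\alpha\}}p_{j(\beta)}+o(1)\Big). \tag{16}$$
Here $o(1)$ is a polynomial whose coefficients tend to zero.

*Proof.* **The linear problem.** We will have $\nabla_y\Xi=0$ off the supports of the $\theta_\alpha$. Then $L(u_p\Xi)=\Xi Lu_p+u_p(\mathcal L+\mathcal D)\Xi$, where
$$\mathcal L=\Delta_z+\varepsilon^2(\Delta_y+\mathbf v\cdot\nabla_y),\qquad \mathcal D=2\nabla_z\log\Theta\cdot\nabla_z+2\varepsilon^2\nabla_y\log\Theta\cdot\nabla_y.$$
The field $\mathbf v(y)$ equals $2\nabla\log\psi_{j(\alpha)}$ near $\operatorname{supp}\theta_\alpha$. By Lemma 5, it can be chosen with uniformly bounded derivatives. By (13) and (14), statement (15) follows if we solve
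$$(\mathcal L+\mathcal D)\Xi+H=0,\qquad H+I(u_p\Xi)=g \tag{17}$$
up to errors $O(\eta^{2n+1})$ in the supremum norm.

**Wave packets.** A *packet* of order $d$ and frequency $\xi$ is a function $\Lambda^de^{i\Lambda\xi z_1}a(y,z)$, where $a$ vanishes for $z\notin\operatorname{supp}\chi$ and every derivative of $a$ is uniformly bounded. If $\xi\ne0$, its mean over $Z$ is $O(\Lambda^{-\infty})$, by integration by parts. Also,
$$-\mathcal L(e^{i\Lambda\xi z_1}a)=\Lambda^2\xi^2e^{i\Lambda\xi z_1}\Big(1-\frac{2i\xi\partial_{z_1}+\Lambda^{-1}\mathcal L}{\Lambda\xi^2}\Big)a.$$

A truncated Neumann series therefore gives an approximate inverse $\Gamma$ of $-\mathcal L$ on packets of nonzero frequency. It has order $-2$ and leading term $(\Lambda\xi)^{-2}$. It preserves supports and independence of $y$. In the same way we invert $1+m\Gamma$, with leading term $1$. Since $\eta$ is a fixed power of $\Lambda$, a fixed truncation makes both errors $O(\eta^{2n+1})$.

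Expand $\mathcal D=\sum_\alpha\sum_{l\ge1}\eta^l\mathcal D_{\alpha,l}$. The operator $\mathcal D_{\alpha,l}$ has coefficients supported in $\operatorname{supp}\theta_\alpha$. It raises the order by at most $2$ and shifts frequencies by multiples $l'\kappa_\alpha$ with $|l'|\le l$.

The formal solution of the first equation in (17) is $\Xi=\sum_{l\ge0}(\Gamma\mathcal D)^l\Gamma H$. Products containing two different labels vanish, because their supports are disjoint. The second equation thus takes the form
$$(1+m\Gamma)H+\sum_\alpha p_{j(\alpha)}\sum_{l\ge1}\eta^lT_{\alpha,l}H=g. \tag{18}$$
Each $T_{\alpha,l}$ is independent of $p$, has order $-2$, and shifts frequencies by $l'\kappa_\alpha$ with $|l'|\le l$.

Solve (18) recursively in powers of $\eta$, and truncate $H$ and $\Xi$ after $\eta^{2n}$. Every frequency arising at the power $\eta^l$ has the form
$$\pm\xi_J+\sum_\beta l_\beta\kappa_\beta,\qquad \sum_\beta|l_\beta|\le l\le2n. \tag{19}$$
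By rational independence, cancelling $\xi_J$ would require $\sum|l_\beta|=2n+2$. So no frequency in (19) vanishes, and every use of $\Gamma$ is legitimate.

The resulting $H$ has order $0$ and $\Xi$ has order $-2$. Both are real, since all operations commute with conjugation. They solve (17) up to $O(\eta^{2n+1})$, and $\overline H=O(\Lambda^{-\infty})$.

**One scattering.** We compute the part of $T_{\beta,2}$ that takes frequency $\xi$ to $\xi-2\kappa$, where $\kappa=\kappa_\beta$. At leading order, all derivatives fall on the exponentials, and $y$ is a parameter.

Put $s=\Lambda z_1$ and $\mathsf e=\eta\theta_\beta\chi e^{-i\kappa s}$. Only the part $1+\mathsf e$ of $\Theta$ contributes. So we solve
$$-\partial_s^2\Xi-2\,\partial_s\log(1+\mathsf e)\,\partial_s\Xi=\Lambda^{-2}e^{i\xi s},\qquad \Xi=\Lambda^{-2}e^{i\xi s}(b_0+b_1\mathsf e+b_2\mathsf e^2+\cdots).$$
Comparing powers of $\mathsf e$ gives
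$$b_0=\frac1{\xi^2},\qquad b_1=\frac{2\kappa}{\xi(\xi-\kappa)^2},\qquad b_2=\frac{2\kappa(3\kappa-\xi)}{\xi(\xi-\kappa)(\xi-2\kappa)^2}.$$
Multiplication by $1+\mathsf e$ turns the coefficient of $\mathsf e^2$ into $b_1+b_2=\mathsf k(\xi,\kappa)$. Now integrate against $\psi_{j(\beta)}$. This part of $T_{\beta,2}$ multiplies the amplitude by
$$\Lambda^{-2}\tau_\beta\,\chi^2\,\mathsf k(\xi,\kappa_\beta), \tag{20}$$
up to an error $o(\Lambda^{-2})$ on packets of order zero.

**The resonance.** We have $s_\alpha^2=\chi^2(2+e^{2i\Lambda\kappa_\alpha z_1}+e^{-2i\Lambda\kappa_\alpha z_1})$. Up to $O(\Lambda^{-\infty})$, only frequencies $\pm2\kappa_\alpha$ in $H$ contribute to (16).

By (19), frequency $2\kappa_\alpha$ arises only from $+\xi_J$ with $J\ni\alpha$, and only at the power $\eta^{2n}$. Each $\beta\in J\setminus\{\alpha\}$ must supply exactly two powers of $\eta$ and the shift $-2\kappa_\beta$. It does so through one factor $T_{\beta,2}$ or through two factors $T_{\beta,1}$. The second option costs an extra factor $\Lambda^{-2}$.

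The leading terms are therefore the products of the $n$ operators $-p_{j(\beta)}T_{\beta,2}$, in all orders. Multiplying the factors (20) and adding the conjugate contribution gives (16), with the constant (11). ∎

## 6. Proof of Proposition 4

Take $\ell=2r(4n+6)$ in Section 4. We have $U_p=\sum p_j\psi_j+O(\eta)$ in $C^\ell(D;X)$. Thus $p\mapsto x(U_p)$ is a diffeomorphism close to the identity, and its image contains a fixed neighbourhood of $\mathcal S$. Reparametrize this part of $\mathcal M$ by
$$\Sigma(p)=\Psi(x(U_p)).$$
Lemma 7 and (15) give
$$\|\Sigma(p)-U_p\|\le C\Lambda^2w\eta^{2n+1}. \tag{21}$$

**Step 1: growth rates on the manifold.** Define
$$N_j(u)=\frac{\iint\Phi_ju}{\iint\Phi_j^2},\qquad \langle v\rangle_j=\frac{\iint\Phi_j^2v}{\iint\Phi_j^2},\qquad \tilde h=m+wg-Iu.$$
At $u=\Sigma(p)$, we have $u=u_p+O(w)$ and $\tilde h=wH_p+O(\Lambda^2w\eta^{2n+1})$. By (14) and the symmetry of $L$,
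$$N_j(u)=p_j+O(w),\qquad N_j(\mathcal F(u))=p_j\langle\tilde h\rangle_j+O(w^2). \tag{22}$$

By (13), the weight in $\langle\tilde h\rangle_j$ differs from the uniform weight on $Z$ by $O(\eta^2)$. Combining (13), (16) and (12), we get
$$\langle\tilde h\rangle_j-\overline{\tilde h}=\omega\big(\hat\lambda_j(p)+O(\eta\Lambda^{2n+2})\big). \tag{23}$$
Here $\hat\lambda$ is a polynomial of degree at most $2n$ whose coefficients converge to those of $\lambda^*$. Note also that $w^2=\omega\eta\Lambda^{2n}=o(\omega)$.

**Step 2: the vector field.** Let $\pi=N/\sum_lN_l$. The common term $\overline{\tilde h}$ cancels from the time derivative of $\pi$. So (22) and (23) show that
$$\mathcal E(p):=D\pi(\Sigma(p))\,\mathcal F(\Sigma(p))-\omega\operatorname{Rep}[\hat\lambda](p)$$
satisfies $\|\mathcal E\|_{C^0(D)}\le C\Lambda^2\eta^{4n+6}$.

By (14), $N_j\circ\mathcal F$ extends to a quadratic polynomial on $X$ with uniformly bounded coefficients. Together with (7), this gives $\|\mathcal E\|_{C^\ell(D)}\le C$. Since $\omega=\eta^{4n+5}\Lambda^{-2n}$, interpolation yields
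$$\|\mathcal E\|_{C^r(D)}\le C\Lambda^2\eta^{(4n+6)(1-r/\ell)}=C\omega\,\Lambda^{2n+2}\eta^{1/2}=o(\omega).$$

By (7), $\pi\circ\Sigma=\mathrm{id}+o(1)$ in $C^\ell$. The flow on $\mathcal M$ is therefore
$$\dot p=\omega G(p),\qquad G=\operatorname{Rep}[\lambda^*]+o(1)\quad\text{in }C^r(D).$$
For large $\Lambda$, the field $G$ is inward on $\mathbb B$ and within $\delta$ of $F$. This proves (a).

**Step 3: every population reaches the ball.** Let $u$ be a population. By Lemma 8, $u(t)-\Sigma(p(t))\to0$ exponentially, for a solution of $\dot p=\omega G(p)$. This solution lies in $D$ at large times, because $x(u)\in\mathcal S$.

Suppose $p_j(t)\le p_-$ for some $j$ and all large $t$. Integration by parts gives Picone's inequality
$$\iint\Phi_j^2\,\frac{Lu}{u}\ge\iint\Phi_jL\Phi_j.$$
Hence $\frac d{dt}\langle\log u\rangle_j\ge\langle\tilde h\rangle_j-O(w^2)$. By (22), (23) and (9),
$$\liminf_{t\to\infty}\frac d{dt}\Big(\langle\log u\rangle_j-\log\sum_lN_l(u)\Big)\ge\omega\Big(\min_{p\in D,\ p_j\le p_-}(\lambda_j^*-p\cdot\lambda^*)-o(1)\Big)>0.$$
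But the differentiated expression is bounded above, since $u$ is bounded in $X$ and $\sum N_l(u)$ is eventually close to $1$. This is a contradiction.

So each $p_j$ exceeds $p_-$ at some late time. It remains above $p_-$, because $G_j>0$ on $\{p_j=p_-\}$ by (9). Thus $p(t)$ eventually stays in $\mathcal S_-$. By (10), it then enters $\mathbb B$. This proves (b).

**Step 4: every orbit occurs.** For $x\in\mathcal S$, the datum $\sum x_j\psi_j$ is nonnegative and has coordinates $(x,0)$. Lemma 6 assigns to it a solution on the graph. The initial coordinate of that solution is continuous in $x$ and equals $x+o(1)$ uniformly. By Brouwer's theorem, these coordinates cover the set $\{x(U_p):p\in\mathbb B\}$, which lies at a fixed positive distance from $\partial\mathcal S$.

The corresponding solutions stay near $\Sigma(\mathbb B)$, where the cutoff of Section 4 is inactive. They are therefore populations, and the estimate in Lemma 6 proves (c). The same estimate, applied to data near $\Sigma(\operatorname{int}\mathbb B)$, proves (d).

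All bounds were uniform in $f_2$. This completes the proof of Proposition 4, and hence of Theorems 1 and 2. ∎

## 7. Proof of Theorem 3

Write $c=1+f$, with $|f|\le\delta_0\varepsilon^2$. Let $Q_0$ subtract the mean in $y$, and put $b=Q_0u$. Then
$$\partial_t\rho=\Delta_z\rho+\rho(1-\rho)+I(fu),\qquad \partial_tb=(\varepsilon^2\Delta_y+\Delta_z)b+(1-\rho)b+Q_0(fu).$$
Since $|I(fu)|\le\delta_0\varepsilon^2\rho$, comparison gives $|\rho-1|\le2\delta_0\varepsilon^2$ at large times.

On $Q_0X$, the diffusion semigroup has norm at most $e^{-\mu_1\varepsilon^2t}$, where $\mu_1$ is the first positive eigenvalue of $-\Delta_y$. For small $\delta_0$, it follows that eventually $\|b\|\le C\delta_0$.

Let $\rho',b'$ be the differences of these quantities for two populations. At large times, in the sense of upper Dini derivatives,
$$\frac d{dt}\|\rho'\|_\infty\le-\frac12\|\rho'\|_\infty+C\delta_0\varepsilon^2\|b'\|,\qquad \frac d{dt}\|b'\|\le-\frac{\mu_1\varepsilon^2}2\|b'\|+C\delta_0\|\rho'\|_\infty.$$
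For small $\delta_0$, the sum $\|\rho'\|_\infty+\|b'\|$ therefore decays exponentially.

Apply this to $u(t)$ and $u(t+s)$, uniformly in $s\in[0,1]$. It shows that $u(t)$ converges in $X$. The limit is a nonnegative steady state with $\rho$ close to $1$, so it is positive. The same estimate shows that all populations have the same limit. ∎
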